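\documentclass[10pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\tO}{\widetilde O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Exact Spectra of the Optical Bloch Equations in Quartic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectra of multilevel atoms are usually obtained by solving the optical Bloch equations again at every detuning. One diagonalization in Liouville space gives the whole spectrum instead, but for $N$ levels it takes $O(N^6)$ operations. In this work, we give a randomized algorithm that returns all steady-state populations, and any $O(N)$ coherences, as exact rational functions of the detuning in $O(N^4)$ operations, up to logarithmic factors. It applies to any time-independent rotating-frame Hamiltonian with level-to-level decay, provided that the steady state is unique at one detuning. Degenerate levels and dark states are allowed. The method rests on a sampling result: a spectrum with up to $N^2$ poles is fixed by $2N+3$ values of a matrix of order $O(N)$ that describes the evolution between quantum jumps. The same construction yields the Laplace transform of the time evolution and the characteristic polynomial of the Liouvillian, and it extends to the transfer of Zeeman coherence. We illustrate the reduction with three examples solved by hand: (i) a two-level system, (ii) a $\Lambda$-type system, and (iii) a 12-level model of rubidium-87.
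\end{abstract}

\section{Introduction}

Power broadening, optical pumping, coherent population trapping (CPT) and electromagnetically induced transparency (EIT) are all observed by recording the response of an atom while a laser frequency is scanned. Several programs build the corresponding optical Bloch equations from a level diagram and solve them \cite{BEG,Rydiqule,Coombe,PQLS}. Among them is the Bloch Equation Generator (BEG) of de Souza \emph{et al.}\ \cite{BEG}, which treats up to 30 levels and produces a spectrum by Runge--Kutta integration at each point of a detuning grid.

The cost of a spectrum rises steeply with the number of levels $N$. A grid can be avoided, because the steady state is a rational function of the detuning. Potvliege and Wrathmall \cite{Coombe} and Nagib and Walker \cite{NW} obtain this function from an eigenvalue problem of order $N^2$, at a cost of $O(N^6)$. This is the best bound known to us for the complete spectrum with an arbitrary Hamiltonian. Faster methods exist for a single detuning. Beugnot \emph{et al.}\ \cite{Beugnot} invert the no-jump part of the Liouvillian and iterate, spending $O(N^3)$ per iteration. Beenakker \emph{et al.}\ \cite{Beenakker} solve a related discrete-time equation directly in $O(N^4)$, by treating the jumps as a correction of rank $N$. Interpolating a function of degree $N^2$ from such solutions, however, takes of order $N^2$ of them, and hence $N^5$ operations even at cubic cost per solution.

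In this work, we show that the complete spectrum can be computed exactly in $\tO(N^4)$ operations, where $\tO$ omits logarithmic factors. Up to those factors, all detunings together cost what the direct method of Ref.~\cite{Beenakker} spends on one solution. We use the known separation into jump and no-jump evolution, and the reconstruction of a rational matrix from a few of its values, as in the block Wiedemann and Loewner methods \cite{Coppersmith,KV,Mayo}. The obstacle to combining the two is that the reconstruction is normally guaranteed only for dense random projections, while the no-jump evolution is cheap to sample only between matrices of rank one. The main new step is a proof that random projections of rank one suffice for \emph{every} linear map (Lemma~\ref{lem:krylov}).

After the proof, we work through the three systems studied in Ref.~\cite{BEG}: (i) a two-level atom, (ii) a $\Lambda$-type atom showing CPT, EIT and Autler--Townes splitting, and (iii) the Zeeman-resolved $F=2\to F'=3$ line of $^{87}$Rb under $\sigma^+$ and $\pi$ excitation. All results in this article are analytical.

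\section{Optical Bloch equations}

We set $\hbar=1$ and measure frequencies in units of a reference rate. We assume the rotating-wave approximation and a frame in which the Hamiltonian is constant,
\begin{equation}
H(z)=H_0+zH_1 ,
\end{equation}
where $H_0$ and $H_1$ are arbitrary Hermitian $N\times N$ matrices. The real parameter $z$ may be a detuning, a velocity component, a Rabi frequency or a magnetic field. With jump operators $C_\mu$ and $\hat\Gamma=\sum_\mu C_\mu^\dagger C_\mu$, the density matrix obeys
\begin{equation}
\frac{\partial\rho}{\partial t}=\cL(z)\rho=A(z)\rho+\rho B(z)+\cJ\rho ,
\label{eq:bloch}
\end{equation}
where
\begin{equation}
A(z)=-iH(z)-\tfrac12\hat\Gamma,\qquad B(z)=iH(z)-\tfrac12\hat\Gamma,\qquad
\cJ\rho=\sum_\mu C_\mu\rho\,C_\mu^\dagger .
\end{equation}

In the model generated by the BEG, level $i$ decays to level $j$ at a rate $\Gamma_{ij}$. The jump operators are $\sqrt{\Gamma_{ij}}\kb{j}{i}$, so that
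\begin{equation}
\cJ\rho=\sum_{i,j}\Gamma_{ij}\rho_{ii}\kb{j}{j},\qquad
\gamma_{ij}=\frac12\sum_k\left(\Gamma_{ik}+\Gamma_{jk}\right),
\label{eq:rates}
\end{equation}
with $\gamma_{ij}$ the relaxation rate of the coherence $\rho_{ij}$.\footnote{The factor $1/2$ agrees with the code listings of Ref.~\cite{BEG}; it is absent from Eq.~(9) of that paper.} Terms with $i=j$ in $\cJ$ describe pure dephasing of a level.

The property of Eq.~(\ref{eq:rates}) that we use is that $\cJ$ involves few matrix elements. Let $\mathcal I$ be a set of positions $(i,j)$, including the diagonal, such that $\cJ\rho$ depends only on the entries of $\rho$ in $\mathcal I$ and vanishes outside $\mathcal I$. We write
\begin{equation}
m=|\mathcal I|,\qquad N\le m\le N^2,
\end{equation}
and take $H_0$, $H_1$, $\hat\Gamma$ and the $m\times m$ matrix of $\cJ$ as the input. For Eq.~(\ref{eq:rates}), $m=N$. If each jump operator maps one Zeeman multiplet into another, and each multiplet has at most $g$ sublevels, then $m\le gN$. This includes the transfer of Zeeman coherence by spontaneous emission.

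By an \emph{output} we mean a quantity $a^T\rho\,v$ with fixed vectors $a$ and $v$. Each population and each coherence is an output. An arbitrary observable, such as the total absorption, is a sum of $N$ outputs.

\section{The exact spectrum solver}

We count exact arithmetic operations. Let $2<\omega\le3$ be such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations; ordinary multiplication has $\omega=3$. Random numbers are drawn independently and uniformly from a finite set $\Sigma$.

\begin{theorem}\label{thm:main}
Fix $O(m)$ outputs of Eq.~(\ref{eq:bloch}). Each of the following computations can be carried out with probability of error at most $8N^2/|\Sigma|$.
\begin{enumerate}
\item[(a)] \emph{Spectrum.} Suppose that $\dim\ker\cL(z_0)=1$ at a given real $z_0$. In
\begin{equation}
\tO\!\left(mN^3+m^{\omega-1}N^2\right)
\end{equation}
operations one obtains polynomials $\Delta(z)$ and $\Delta_k(z)$ of degree at most $N^2$ with the following property. For real $z$, the kernel of $\cL(z)$ is one-dimensional exactly when $\Delta(z)\ne0$, and then the $k$-th output equals $\Delta_k(z)/\Delta(z)$ in the steady state.
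\item[(b)] \emph{Time evolution.} For a fixed $z$ and any $\rho(0)$, in $\tO(m^{\omega-1}N^2)$ operations one obtains $\det(s-\cL)$ and the Laplace transforms of the outputs, as rational functions of $s$.
\end{enumerate}
For the equations of the BEG, the two costs are $\tO(N^4)$ and $\tO(N^{\omega+1})$.
\end{theorem}

With ordinary multiplication both costs are $\tO(m^2N^2)$. The exponent is therefore below 6 whenever $m=O(N^{2-\epsilon})$ for some $\epsilon>0$, and it is 4 for multiplets of bounded size. Fast multiplication lowers the exponent of the dense methods to $2\omega$, which still exceeds both $4$ and $\omega+1$. In the time domain, a scalar Krylov method needs of order $N^2$ applications of $\cL$. This costs $N^{\omega+2}$ for a dense Hamiltonian and $N^4$ for one with $O(N)$ couplings, so in the sparse case part (b) gains only when $\omega<3$.

The proof uses three published results, all deterministic and valid over any field with enough elements.
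\begin{enumerate}
\item[(F1)] For polynomials of degree at most $d$, multiplication, division, modular inversion, resultants, evaluation at $d$ points and interpolation cost $\tO(d)$ \cite{MCA}.
\item[(F2)] A similarity transformation taking an $N\times N$ matrix to a direct sum of companion matrices (the Frobenius form), and hence its characteristic polynomial, costs $\tO(N^\omega)$ \cite{Storjohann}.
\item[(F3)] For a polynomial matrix with both dimensions $O(n)$ and degree at most $d\ge1$, a minimal basis of the kernel costs $\tO(n^\omega d)$ \cite{ZLS}. So does the determinant of a square one \cite{LNZ}. Every kernel vector of degree at most $e$ is a polynomial combination of the vectors of degree at most $e$ in a minimal basis \cite{Forney}.
\end{enumerate}

\subsection{Separating the jumps}\label{sec:reduction}

We first bring both parts of Theorem~\ref{thm:main} to the form
\begin{equation}
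\cM(z)X=\cU c,\qquad \cM(z)=\cS(z)+\cU\,W(z)\,\cV ,
\label{eq:form}
\end{equation}
where $X$ is an unknown $N\times N$ matrix, $c$ is a constant vector, and
\begin{equation}
\cS(z)X=A'(z)X+XB'(z),\qquad \cU c=\sum_{l=1}^n c_l\,u_lw_l^T,\qquad (\cV X)_k=a_k^TXv_k .
\label{eq:probes}
\end{equation}
The matrices $A'$, $B'$ and the $n\times n$ matrix $W$ have degree at most one in $z$, and $N\le n=O(m)$. We call $u_lw_l^T$ the input probes and $a_kv_k^T$ the output probes. The shorter list is padded with zeros. We require that neither of
\begin{equation}
\Delta_{\cS}(z)=\det\cS(z),\qquad \Delta(z)=\det\cM(z)
\end{equation}
vanish identically. The task is to find $\Delta$ and $y=\cV X$.

\emph{Spectrum.} Put $\cM X=\cL X+\kb{1}{1}\Tr X$, with right-hand side $\kb{1}{1}$. Since $\Tr\cL X=0$, the equation $\cM X=0$ is equivalent to $\cL X=0$ together with $\Tr X=0$. For real $z$, the kernel of $\cL(z)$ always contains a density matrix. Hence $\cM(z)$ is invertible exactly when that kernel is one-dimensional, and the solution is then the steady state.

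A dark state makes the map $X\mapsto AX+XB$ singular, so we damp one level $j$:
\begin{equation}
A'=A-\kb{j}{j},\qquad B'=B-\kb{j}{j}.
\label{eq:damp}
\end{equation}
The compensating term $\kb{j}{j}X+X\kb{j}{j}$ is placed in $W$, along with $\cJ$ and the trace term, so that $\cM$ is unchanged. The probes are the matrices $\kb{i}{k}$ with $(i,k)$ in $\mathcal I$, in row $j$ or in column $j$, together with the requested outputs.

Any $j$ that is populated in the steady state at $z_0$ makes $\cS(z_0)$ invertible. Indeed, $B'(z_0)=A'(z_0)^\dagger$, and the eigenvalues of $A'(z_0)$ have nonpositive real part. A singular $\cS(z_0)$ would thus require $A'(z_0)\phi=i\lambda\phi$ with $\lambda$ real and $\|\phi\|=1$. Taking the real part of $\phi^\dagger A'\phi$, as in Ref.~\cite{Beugnot}, gives
\begin{equation}
\tfrac12\sum_\mu\|C_\mu\phi\|^2+|\phi_j|^2=0 .
\end{equation}
Then $\cL(z_0)(\phi\phi^\dagger)=0$, so $\phi\phi^\dagger$ is the steady state and level $j$ is empty, a contradiction. To find a suitable $j$ we try all $N$ levels, testing whether $\det(x-A'(z_0))$ and $\det(x+B'(z_0))$ have a nonzero resultant. This costs $\tO(N^{\omega+1})$.

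\emph{Time evolution.} Freeze the physical parameter and let $z=1/s$. Put $\cM(z)=1-z\cL$, so that $A'=1-zA$, $B'=-zB$, and $W$ represents $-z\cJ$. The right-hand side is $\rho(0)$, which is a sum of $N$ matrices of rank at most one; these are added to the input probes. Here $\cS(0)=\cM(0)=1$. The Laplace transform of $\rho(t)$ is $X(1/s)/s$, and $\det(s-\cL)=s^{N^2}\Delta(1/s)$.

In both cases, everything follows from the $n\times n$ rational matrix
\begin{equation}
\Theta(z)=\cV\,\cS(z)^{-1}\cU ,
\label{eq:kernel}
\end{equation}
which we call the no-jump kernel. Its entries can have degree $N^2$, so interpolating them one by one would take of order $N^2$ samples. We now show that, after a few more probes are added, the matrix as a whole needs only $O(N^2/m)$.

From here on we work over a field $\mathbb F$ whose characteristic is zero or greater than $6N^2$, and we write $e_1,\dots,e_N$ for the standard basis.

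\subsection{Auxiliary probes}

Set
\begin{equation}
h=\lceil N^2/m\rceil\le N,\qquad d=h+1,\qquad M=2d+1 .
\end{equation}
Draw vectors $\xi_0,\eta_0,\dots,\xi_m,\eta_m\in\Sigma^N$, and form the family of $m+2N$ matrices
\begin{equation}
\cF_0=\{\xi_i\eta_i^T:1\le i\le m\}\cup\{\xi_0e_j^T,\ e_j\eta_0^T:1\le j\le N\}.
\end{equation}
We append $\cF_0$ to both lists of probes, and extend $W$ and $c$ by zeros. Equation~(\ref{eq:form}) is unchanged, and still $n=O(m)$.

Structured starting blocks for Krylov methods have been studied before. Eberly \emph{et al.}\ \cite{Eberly} use sparse blocks after preconditioning the matrix, a step that would destroy the form of $\cS$. Bujanovi\'c \emph{et al.}\ \cite{Bujanovic} use random product vectors for subspace embeddings. The next lemma needs no preconditioning and no assumption on the spectrum. The device of expanding a symbolic linear dependence by degree is borrowed from work on rank methods \cite{EGOW}.

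\begin{lemma}\label{lem:krylov}
Let $\cG$ be any linear map on $\mathbb F^{N\times N}$. For a family $\cF$ of matrices, let
\[
\cK(\cF)=\operatorname{span}\{\cG^\nu X: X\in\cF,\ 0\le\nu\le h\}.
\]
With probability at least $1-4N^2/|\Sigma|$, the space $\cK(\cF)$ is invariant under $\cG$ for every $\cF\supseteq\cF_0$.
\end{lemma}

\begin{proof}
We construct a nonzero polynomial $p$ of degree at most $h$ such that
\begin{equation}
p(\cG)X\in\cK(\cF_0)\qquad\text{for all }X\in\mathbb F^{N\times N}.
\label{eq:absorb}
\end{equation}
This is enough. Write $x^{h+1}=p(x)q(x)+r(x)$ with $\deg r<\deg p$, or $r=0$. For $X\in\cF$, both terms of $\cG^{h+1}X=p(\cG)q(\cG)X+r(\cG)X$ then lie in $\cK(\cF)$.

Let $\kappa_k$ be the rank of the vectors $\cG^\nu(\xi_i\eta_i^T)$, with $1\le i\le k$ and $0\le\nu\le h$, when the entries of the $\xi_i$ and $\eta_i$ are indeterminates. We have $\kappa_0=0$ and $\kappa_m\le N^2<m(h+1)$. Hence there is a $k<m$, depending only on $\cG$, with
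\begin{equation}
\kappa_{k+1}\le\kappa_k+h .
\label{eq:stall}
\end{equation}
A nonzero minor of order $\kappa_k$ has degree at most $2N^2$. By the Schwartz--Zippel lemma \cite{Schwartz}, except with probability $2N^2/|\Sigma|$, the vectors actually drawn give a space
\[
\cK_*=\cK(\{\xi_i\eta_i^T:1\le i\le k\})\subseteq\cK(\cF_0)
\]
of dimension $\kappa_k$. Fix these vectors.

Now let $\xi$ and $\eta$ be vectors of indeterminates. Specialization cannot raise a rank. By Eq.~(\ref{eq:stall}), the $h+1$ vectors $\cG^\nu(\xi\eta^T)$ are therefore linearly dependent modulo $\cK_*$, over the field $\mathbb F(\xi,\eta)$. Their coordinates in the quotient space are bilinear in $\xi$ and $\eta$. Cramer's rule, applied to a largest nonzero minor, gives polynomials $p_\nu(\xi,\eta)$ of degree at most $2h$, not all zero, with
\begin{equation}
\sum_{\nu=0}^h p_\nu(\xi,\eta)\,\cG^\nu(\xi\eta^T)\equiv0\pmod{\cK_*}
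\label{eq:dependence}
\end{equation}
identically in $\xi$ and $\eta$. The pair $(\xi_0,\eta_0)$ is independent of the vectors fixed above. Except with probability $2h/|\Sigma|$, the polynomial
\[
p(x)=\sum_{\nu=0}^h p_\nu(\xi_0,\eta_0)\,x^\nu
\]
is therefore nonzero.

Substitute $\xi=\xi_0+\sigma e_i$ and $\eta=\eta_0+\tau e_j$ in Eq.~(\ref{eq:dependence}). The coefficient of $\sigma\tau$ reads
\begin{equation}
p(\cG)(e_ie_j^T)+r_1(\cG)(\xi_0e_j^T)+r_2(\cG)(e_i\eta_0^T)+r_3(\cG)(\xi_0\eta_0^T)\in\cK_* .
\end{equation}
Here $r_1,r_2,r_3$ have degree at most $h$ and may depend on $i$ and $j$, whereas $p$ does not. The last three terms lie in $\cK(\cF_0)$, because $\xi_0\eta_0^T$ is a combination of the $\xi_0e_j^T$. The matrices $e_ie_j^T$ form a basis, so Eq.~(\ref{eq:absorb}) follows. The total probability of failure is at most $(2N^2+2h)/|\Sigma|\le4N^2/|\Sigma|$.
\end{proof}

Invariance of the Krylov space translates into matrix fractions of low degree.

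\begin{lemma}\label{lem:fractions}
With probability at least $1-8N^2/|\Sigma|$, there are $n\times n$ polynomial matrices $D_R,P_R,D_L,P_L$ of degree at most $d$, with $D_R$ and $D_L$ nonsingular, such that
\begin{equation}
\Theta D_R=P_R,\qquad D_L\Theta=P_L .
\label{eq:fractions}
\end{equation}
\end{lemma}

\begin{proof}
Fix $z_*$ with $\cS(z_*)$ invertible, and let $\zeta=z-z_*$. Since $\cS$ is affine in $z$, we can write $\cS(z)=(1-\zeta\cG)\,\cS(z_*)$ with $\cG$ constant. Lemma~\ref{lem:krylov}, applied to the input probes, gives constant $n\times n$ matrices $K_\nu$ with $\cG^d\cU=\sum_{\nu<d}\cG^\nu\cU K_\nu$. Put
\[
D_R=1-\sum_{\nu<d}K_\nu\zeta^{d-\nu},
\]
which equals the identity at $\zeta=0$ and is thus nonsingular. For $j\ge d$, the coefficient of $\zeta^j$ in $(1-\zeta\cG)^{-1}\cU D_R$ is
\[
\cG^{j-d}\Big(\cG^d\cU-\sum_{\nu<d}\cG^\nu\cU K_\nu\Big)=0 .
\]
Hence $\Theta D_R=\cV\,\cS(z_*)^{-1}(1-\zeta\cG)^{-1}\cU D_R$ is a polynomial of degree less than $d$.

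For the second identity, transpose with respect to the pairing $\Tr(Y^TX)$. The columns of $\cV^T$ are the output probes, which also include $\cF_0$. The same argument then applies to $\Theta^T=\cU^T(\cS^T)^{-1}\cV^T$. Adding the two probabilities of failure completes the proof.
\end{proof}

\subsection{Sampling the kernel}

A sample of $\Theta$ consists of $n^2$ numbers, and each can be found in $\tO(N)$ operations. We combine Rosenblum's formula for the Sylvester equation \cite{Rosenblum} with the Frobenius form, whose use for querying matrix powers is known from graph algorithms \cite{KS}.

\begin{lemma}\label{lem:sample}
At any point $z$ where $\cS(z)$ is invertible, $\Theta(z)$ can be computed in $\tO(n^2N)$ operations.
\end{lemma}

\begin{proof}
The polynomials $\chi(x)=\det(x-A')$ and $\psi(x)=\det(x+B')$ are coprime at such a point. For any matrix $Y$, the function $T(x)=(x-A')^{-1}Y(x+B')^{-1}$ satisfies
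\[
A'T+TB'=(x-A')^{-1}Y-Y(x+B')^{-1}.
\]
Summing residues at the roots of $\chi$ turns the right-hand side into $Y$. The sum of the residues of $T$ at these roots is therefore $\cS^{-1}Y$. Define the polynomials
\[
\alpha_{kl}=\chi\;a_k^T(x-A')^{-1}u_l,\qquad \beta_{kl}=\psi\;w_l^T(x+B')^{-1}v_k .
\]
Then $\Theta_{kl}$ is the sum of the residues of $\alpha_{kl}\beta_{kl}/(\chi\psi)$ at the roots of $\chi$. By partial fractions,
\begin{equation}
\Theta_{kl}=\text{coefficient of $x^{N-1}$ in }\left(\alpha_{kl}\,\beta_{kl}\,\psi^{-1}\bmod\chi\right),
\label{eq:residue}
\end{equation}
which costs $\tO(N)$ once $\alpha_{kl}$ and $\beta_{kl}$ are known.

To obtain the $\alpha_{kl}$, bring $A'$ to Frobenius form and transform all the vectors $a_k$ and $u_l$, at a cost of $\tO(N^\omega+nN^2)$. A companion block with polynomial $f$ of degree $\nu$ acts as multiplication by $x$ on $\mathbb F[x]/(f)$. In this block, $u_l$ is a polynomial $u(x)$, and $a_k$ is a linear functional with values $t_0,\dots,t_{\nu-1}$ on $1,\dots,x^{\nu-1}$. Let $g$ be the polynomial part of $f\sum_{j<\nu}t_jx^{-j-1}$. Then $g/f=\sum_{j<\nu}t_jx^{-j-1}+O(x^{-\nu-1})$ at infinity, so the functional sends $u$ to the coefficient of $x^{-1}$ in $gu/f$. Applying this to $u,xu,x^2u,\dots$ shows that the block contributes
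\[
\frac{gu\bmod f}{f}
\]
to $a_k^T(x-A')^{-1}u_l$. The degrees of the blocks add up to $N$. Forming these fractions and adding them along a binary tree thus costs $\tO(N)$ for each pair $(k,l)$. The $\beta_{kl}$ are obtained in the same way from $-B'$, and $n\ge N$ gives the stated total.
\end{proof}

\subsection{Reconstructing the solution}

Let $\Pi(z)$ be a polynomial of degree $M$ coprime to $\Delta_{\cS}$. Let $\Phi(z)$ be the polynomial matrix of degree less than $M$ with $\Phi\equiv\Theta\pmod\Pi$. Thus $\Phi$ encodes $M$ samples, or $M$ Taylor coefficients, of $\Theta$.

\begin{lemma}\label{lem:recover}
Assume the conclusion of Lemma~\ref{lem:fractions}. Consider a minimal basis of the polynomial row vectors $(D,P,Q)$, each part of length $n$, that satisfy
\begin{equation}
D\Phi-P+\Pi\,Q=0 .
\label{eq:pade}
\end{equation}
Exactly $n$ of its rows have degree at most $d$. Stacked, they give matrices $D$ and $P$ with $\det D\ne0$ and $D\Theta=P$.
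\end{lemma}

\begin{proof}
Take a row of degree at most $d$ satisfying Eq.~(\ref{eq:pade}). Then $D\Theta\equiv P\pmod\Pi$, and multiplying by $D_R$ gives $DP_R-PD_R\equiv0\pmod\Pi$. The left-hand side has degree at most $2d<M$, so it vanishes. Since $D_R$ is nonsingular, $D\Theta=P$.

For such rows, $D$ determines $P$ and $Q$ linearly. The $D$ parts of the basis rows of degree at most $d$ are therefore linearly independent over $\mathbb F(z)$, and there are at most $n$ of them.

Conversely, each row of $(D_L,P_L)$ extends to a solution of Eq.~(\ref{eq:pade}), with $Q=(P_L-D_L\Phi)/\Pi$ of degree less than $d$. By (F3), these solutions are combinations of the basis rows of degree at most $d$. As $D_L$ has rank $n$, there are exactly $n$ such rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After the reduction of Sec.~\ref{sec:reduction} and the addition of $\cF_0$, the algorithm has four steps. Note that $d$ and $M$ are $O(N^2/m)$, and that $N^{\omega+1}\le m^{\omega-1}N^2$.

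\emph{Step 1: compute $\Delta_{\cS}$.} The eigenvalues of $\cS$ are the sums of an eigenvalue of $A'$ and one of $B'$, so $\Delta_{\cS}$ is the resultant of $\chi$ and $\psi$ with respect to $x$. The coefficients of $\chi$ and $\psi$ have degree at most $N$ in $z$. We interpolate them from $N+1$ characteristic polynomials each, evaluate them at $N^2+1$ points, take the resultants, and interpolate $\Delta_{\cS}$. The cost is $\tO(N^{\omega+1})$.

\emph{Step 2: compute $\Phi$.} For part (a), evaluate $\Delta_{\cS}$ at $N^2+M$ distinct points and keep $M$ points $z_i$ where it is nonzero. Take $\Pi=\prod_i(z-z_i)$. Lemma~\ref{lem:sample} and interpolation give $\Phi$ in $\tO(Mn^2N)=\tO(mN^3)$ operations.

For part (b), take $\Pi=z^M$. The coefficient of $z^\nu$ in $\Theta_{kl}$ is
\begin{equation}
\sum_{j=0}^{\nu}\binom{\nu}{j}\left(a_k^TA^ju_l\right)\left(w_l^TB^{\nu-j}v_k\right).
\end{equation}
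The factors for all $k$, $l$ and $j<M$ come from $O(M)$ matrix products of order $n$. After division by factorials, the sums are given by one polynomial product for each pair $(k,l)$. The cost is $\tO(Mn^\omega)=\tO(m^{\omega-1}N^2)$.

\emph{Step 3: compute $D$ and $P$.} Equation~(\ref{eq:pade}) defines the left kernel of a $3n\times n$ matrix of degree $M$. By (F3) and Lemma~\ref{lem:recover}, the cost is $\tO(n^\omega M)=\tO(m^{\omega-1}N^2)$.

\emph{Step 4: restore the jumps.} Equation~(\ref{eq:form}) gives $y=\Theta(c-Wy)$, and the matrix determinant lemma gives $\Delta=\Delta_{\cS}\det(1+\Theta W)$. Multiplying by $D$, we obtain
\begin{equation}
(D+PW)\,y=Pc,\qquad \Delta=\Delta_{\cS}\,\frac{\det(D+PW)}{\det D}.
\label{eq:final}
\end{equation}
The matrix $D+PW$ has order $n$ and degree at most $d+1$, and it is nonsingular because $\Delta\not\equiv0$. By (F3), the two determinants and the one-dimensional right kernel of $(D+PW,\ -Pc)$ cost $\tO(n^\omega d)$. The kernel gives $y$ with numerators and denominator of degree at most $n(d+1)=O(N^2)$. By Cramer's rule for Eq.~(\ref{eq:form}), each $\Delta_k=\Delta\,y_k$ is a polynomial of degree less than $N^2$. Forming all of them costs $\tO(mN^2)$.

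The costs add up to the stated bounds. The only possible source of error is the failure of Lemma~\ref{lem:fractions}.
\end{proof}

Each output can now be evaluated on a grid of $n_z$ detunings in $\tO(n_z+N^2)$ operations. Inverse Laplace transforms, and the closed-form Doppler averages of Refs.~\cite{Coombe,NW}, follow by partial fractions. These last steps need the roots of $\Delta$, whose approximation is not included in our count.

The saving is not an artifact of unit-cost arithmetic on long numbers.

\begin{corollary}\label{cor:bits}
Suppose that, after clearing denominators, the data are Gaussian integers of at most $b$ bits. Then the polynomials in Theorem~\ref{thm:main} can be computed exactly, with probability at least $0.99$, in a number of bit operations equal to $\tO(N^2b)$ times the stated cost. For the equations of the BEG, the spectrum takes $\tO(N^6b)$ bit operations.
\end{corollary}

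\begin{proof}
The coefficients of $\Delta_{\cS}$, $\Delta$ and $\Delta_k$ are Gaussian integers of $O(N^2(b+\log N))$ bits, by expansion of the determinants. The same holds for the resultants used to choose $j$ in Eq.~(\ref{eq:damp}). We compute them in the fields $\mathbb Z[i]/(q)$, for primes $q\equiv3\pmod4$, and apply Chinese remaindering \cite{MCA}.

Only $\tO(N^2b)$ primes can make $\Delta_{\cS}$ or $\Delta$ vanish identically. These are recognized in Steps 1 and 4 and skipped, so $R=\tO(N^2b)$ runs suffice. Take primes $q>800N^2R$ of $O(\log(Nb))$ bits, and $\Sigma=\{0,\dots,q-1\}$. The total probability of error is then below $0.01$. Reducing the data and recombining the $O(mN^2)$ coefficients cost no more than the runs.
\end{proof}

The same modular scheme applied to the dense Liouvillian takes $\tO(N^8b)$ bit operations with ordinary multiplication.

\section{Examples}

The following systems are small or symmetric enough for the no-jump kernel to be found by hand, without auxiliary probes or the damping of Eq.~(\ref{eq:damp}). They serve as checks of the reduction, and their line shapes are not claimed as new. We write $Y^{(j)}=-\cS^{-1}(\kb{j}{j})$. Its trace is the mean waiting time for a jump when the atom starts in level $j$ \cite{CTD}.

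\subsection{Two-level system}

Take $H=-\delta\kb{2}{2}-\Omega(\kb{1}{2}+\kb{2}{1})$ and $\Gamma_{21}=\Gamma$. With $\kappa=\Gamma/2-i\delta$, we have
\begin{equation}
\chi=x^2+\kappa x+\Omega^2,\qquad \psi=x^2-\kappa^*x+\Omega^2,\qquad
\psi^{-1}\equiv\frac{x+\kappa}{\Gamma\Omega^2}\pmod\chi .
\end{equation}
For the input $\kb{1}{1}$, the product $\alpha\beta$ equals $(x+\kappa)(x-\kappa^*)$ for the lower population and $-\Omega^2$ for the upper one. Equation~(\ref{eq:residue}) gives
\begin{equation}
Y^{(1)}_{11}=\frac{\Omega^2+|\kappa|^2}{\Gamma\Omega^2},\qquad Y^{(1)}_{22}=\frac1\Gamma .
\end{equation}
Every jump ends in level 1, so the steady state is proportional to $Y^{(1)}$:
\begin{equation}
\rho_{22}(\delta)=\frac{\Omega^2}{\delta^2+\Gamma^2/4+2\Omega^2}.
\label{eq:two}
\end{equation}
For $\Omega=\Gamma=2\pi\times5$ MHz, the full width is $3\Gamma=2\pi\times15$ MHz, which matches the fit reported in Ref.~\cite{BEG}.

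\subsection{Three-level $\Lambda$-type system: dark resonance and Autler--Townes doublet}

Let a probe of detuning $\delta$ drive $|1\rangle\to|2\rangle$, and let a resonant coupling field drive $|3\rangle\to|2\rangle$:
\begin{equation}
H=\delta\kb{1}{1}-\left(\Omega_p\kb{1}{2}+\Omega_c\kb{3}{2}+\text{h.c.}\right),\qquad \Gamma_{21}=\Gamma_{23}=\Gamma/2 .
\end{equation}
We abbreviate $\Omega^2=\Omega_p^2+\Omega_c^2$. The waiting times $\Tr Y^{(j)}$ are the diagonal entries of the Hermitian solution of $A^\dagger Z+ZA=-1$. For $\delta\ne0$, substitution confirms that
\begin{subequations}
\begin{gather}
\Gamma Z_{11}=2+\frac{\Gamma^2/4+\delta^2-2\Omega_c^2+\Omega^4/\delta^2}{\Omega_p^2},\qquad
\Gamma Z_{22}=3,\qquad
\Gamma Z_{33}=2+\frac{\Gamma^2/4+\Omega^4/\delta^2}{\Omega_c^2},\\
Z_{12}=\frac{\Omega^2-\delta^2}{\Gamma\Omega_p\delta}+\frac{i}{2\Omega_p},\qquad
Z_{32}=-\frac{\Omega^2}{\Gamma\Omega_c\delta}+\frac{i}{2\Omega_c},\qquad
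Z_{13}=\frac{\Omega_pZ_{23}-\Omega_cZ_{12}}{\delta}.
\end{gather}
\end{subequations}
The steady state is $\rho=\tfrac12\Gamma\rho_{22}\,(Y^{(1)}+Y^{(3)})$, and its normalization yields
\begin{equation}
\rho_{22}(\delta)=\frac{2\Omega_p^2\Omega_c^2\,\delta^2}
{\Omega_c^2\delta^4+\left(\Gamma^2\Omega^2/4+4\Omega_p^2\Omega_c^2-2\Omega_c^4\right)\delta^2+\Omega^6}.
\end{equation}
The zero at $\delta=0$ is the dark resonance responsible for CPT and EIT \cite{Arimondo}. The maxima lie at $\delta^4=\Omega^6/\Omega_c^2$, which for a weak probe gives the Autler--Townes doublet $\delta=\pm\Omega_c$.

The dark state produces a pole of the kernel at $\delta=0$, and Step 2 simply avoids that point. If both fields are scanned together at two-photon resonance, the dark state persists for every $z$. This is the case for which Eq.~(\ref{eq:damp}) is needed.

\subsection{12-level system: $\sigma^+$ and $\pi$ excitation of the $F=2\to F'=3$ line}

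For $N=m=12$, Theorem~\ref{thm:main} uses $M=27$ samples of the kernel, whatever the Hamiltonian. The model of Ref.~\cite{BEG} has equal Rabi frequencies and equal branching among the allowed decays. The matrix $A$ then consists of five identical two-level blocks and two undriven upper levels. Its eigenvalues are fivefold degenerate at every detuning, which shows why a method requiring simple eigenvalues would not be enough.

Let $f_\mu$ be the rate of jumps into the ground sublevel $m_F=\mu$. The steady state is $\sum_\mu f_\mu Y^{(\mu)}$, where each $Y^{(\mu)}$ is a copy of the two-level solution. The upper level of block $\mu$ has population $f_\mu/\Gamma$. Hence $f$ is proportional to the stationary distribution $\pi_\mu$ of the Markov chain that takes $\mu$ to the sublevel reached by the next decay. Since all blocks have the same waiting time, that upper population equals $\pi_\mu\,\rho_{22}(\delta)$, with $\rho_{22}$ given by Eq.~(\ref{eq:two}).

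For $\sigma^+$ light, the chain never lowers $\mu$ and is absorbed at $\mu=2$. Thus $\rho_{12,12}(\delta)=\rho_{22}(\delta)$ for every $\Omega\ne0$. The weak-field difference between these populations in Fig.~8 of Ref.~\cite{BEG} is therefore not a property of the steady state. It is consistent with incomplete optical pumping during the finite integration time.

For $\pi$ light, the chain moves from $\mu$ with equal probability to each existing sublevel among $\mu-1$, $\mu$ and $\mu+1$. Detailed balance gives
\begin{equation}
(\pi_{-2},\dots,\pi_2)=\tfrac1{13}\,(2,3,3,3,2)
\end{equation}
at all detunings and nonzero intensities. This accounts for the lower occupation of the outer driven sublevels seen in Ref.~\cite{BEG}.

\section{Conclusions}

We have shown that the populations of an $N$-level atom with level-to-level decay can be obtained exactly, for all detunings at once, in $\tO(N^4)$ operations. The previous methods for the complete spectrum take $O(N^6)$. The Laplace transform of the time evolution and the characteristic polynomial of the Liouvillian take $\tO(N^{\omega+1})$. There is no integration time, time step or detuning grid to choose, and the operation count does not depend on how narrow the resonances are or how slowly the atom relaxes. The same exponents hold with transfer of Zeeman coherence within multiplets of bounded size.

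The result has limits. It returns $O(m)$ matrix elements, whereas the dense methods return all $N^2$ and accept any dissipator. Part (a) requires a unique steady state at one value of the parameter, and neither part covers explicitly time-dependent Hamiltonians. The bounds are asymptotic and refer to exact arithmetic. The algorithm has not been implemented, and we make no claim about running times for $N\le30$.

A natural next step is a floating-point version, which would require quantitative bounds on the conditioning of the Krylov spaces in Lemma~\ref{lem:krylov}. It also remains open whether the spectrum, like the time evolution, can be computed in $\tO(N^{\omega+1})$ operations. Only the sampling in Step 2 exceeds that bound.

\end{document}
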